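# The exact distortion of committee elections on the line, and its limit in general metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee of $k$ out of $m$ candidates is elected from ranked ballots, and each voter pays the sum of her distances to its members. On the line, Babashah, Karimi, Seddighin and Shahkarami obtained distortion $7/3+O(1/k)$. We determine the optimal distortion on the line exactly, for every $m$ and $k$, for both deterministic and randomized rules. For $m\ge 2k$ the deterministic optimum is $2+1/k$ for odd $k$ and $1+\sqrt{1+2/k}$ for even $k$. In arbitrary metric spaces, we show that the optimal deterministic distortion converges, as $k\to\infty$, to the optimal randomized single-winner distortion, which is at most $2.1248$.

## 1. Introduction

### Model

Finitely many voters and a set $C$ of $m$ candidates lie in a pseudometric space. Each voter $v$ reports a strict ranking $\succ_v$ that is *consistent* with the metric: $x\succ_v y$ implies $d(v,x)\le d(v,y)$. Write $\mathbb E_v$ for the average over voters. For $1\le k<m$, put
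$$F(c)=\mathbb E_v\,d(v,c),\qquad F(S)=\sum_{c\in S}F(c),\qquad \mathrm{OPT}=\min_{|S|=k}F(S).$$

A rule sees only the rankings and returns a set $S$ of $k$ distinct candidates. Its *distortion* is the least $D$ such that $F(S)\le D\cdot \mathrm{OPT}$ for all profiles, with any number of voters, and all consistent metrics. For a randomized rule, $F(S)$ is replaced by its expectation.

On the *line*, as in [3], voters and candidates are points of $\mathbb R$ and the candidates occupy distinct points. The rule is told neither the positions nor their order. Voters may break ties arbitrarily.

Let $D_{\rm det}(m,k)$ and $D_{\rm rand}(m,k)$ be the optimal deterministic and randomized distortion on the line. For general pseudometrics and unrestricted $m$, let $D_{\rm gen}(k)$ be the optimal deterministic distortion, and let $\rho^*$ be the optimal randomized distortion for $k=1$.

### Previous results

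**The line.** The best deterministic bounds we know of are due to Babashah, Karimi, Seddighin and Shahkarami [3]. For $k\ge2$ they prove
$$D_{\rm det}(m,k)\le \frac73+\frac{a_k(\sqrt2-4/3)}{k},\qquad a_k=0,4,2\ \text{ for }\ k\equiv0,1,2\pmod 3 .$$
For $m\ge2k$, their lower bound is $2+1/k$ for odd $k$ and $1+\sqrt{1+2/k}$ for even $k$. For $m\le 2k$ they give the lower bound $1+(m-k)/(3k-m)$. Their bounds meet for $k=2,3$ with $m\ge 2k$. They leave open both the tight bound for general $k$ and the extension to general metrics.

For $k=1$, the optimal randomized distortion on the line is $2$ [2, 11]. Iterating a single-winner rule preserves its distortion [12], so $D_{\rm rand}(m,k)\le2$.

**General metrics.** Iterating the optimal deterministic single-winner rule [13] gives $D_{\rm gen}(k)\le3$. If one candidate may occupy *several seats*, Cai, Gao, Ramakrishnan and Wang [5] beat $3$ for large $k$, and Jia and Peng [14] obtain $5/2+O(k^{-1/3})$. Jia and Peng note that their result does not directly extend to committees of distinct members. It is known that $2.1126\le\rho^*\le2.1248$, with the lower bound from [6] and the upper bound from [4].

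### New results

**Theorem 1.** *Let $1\le k<m$ and $h=\min\{k,m-k\}$. Then*
$$D_{\rm det}(m,k)=1+\max_{b\in\{1,\dots,h\}}\frac{\sqrt{(k-h)^2b^2+4khb(h+1-b)}-(k-h)b}{kh},$$
$$D_{\rm rand}(m,k)=1+\frac{2h}{k-h+2\sqrt{kh}}.$$
*Both values are attained by explicit polynomial-time rules. Moreover, for every $m$,*
$$D_{\rm det}(m,k)\le\begin{cases}2+1/k&k\text{ odd},\\[2pt] 1+\sqrt{1+2/k}&k\text{ even},\end{cases}\tag{1}$$
*with equality when $m\ge2k$.*

Bound (1) strictly improves the upper bound of [3] for every $k\ge4$.

| $k$ | 4 | 5 | 6 | 10 | $\to\infty$ |
|---|---|---|---|---|---|
| Upper bound of [3] | 2.414 | 2.366 | 2.333 | 2.366 | 2.333 |
| Exact value for $m\ge 2k$ | 2.225 | 2.200 | 2.155 | 2.095 | 2 |

For $m\ge 2k$, the new part of Theorem 1 is the deterministic upper bound. For $k<m<2k$, the upper and lower bounds are both new, for both kinds of rule.

**Theorem 2.** *For every $k$,*
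$$\rho^*\le D_{\rm gen}(k)\le\rho^*+168\,k^{-1/4}.$$
*Hence $\lim_{k\to\infty}D_{\rm gen}(k)=\rho^*\le 2.1248$.*

So for all sufficiently large $k$, a deterministic committee of distinct candidates has distortion below $7/3$ in every metric space. The constant $168$ is not optimized, and the bound improves on $3$ only for very large $k$.

## 2. A comparison lemma

Part (a) below is due to Anshelevich et al. [1]. Part (b) lets us charge the cost difference of two candidates to any third candidate.

**Lemma 3.** *In any pseudometric, suppose that at least a fraction $p>0$ of the voters satisfy $d(v,x)\le d(v,y)$. Put $\theta=(1-p)/p$. Then*

*(a) $F(x)-F(y)\le2\theta F(y)$;*

*(b) $F(x)-F(y)\le2\max\{1,\theta\}\,F(z)$ for every candidate $z$.*

*Proof.* Let $P$ be the set of these voters. Since $\theta$ decreases in $p$, we may assume that $P$ has fraction exactly $p$. The function $g(\cdot)=d(\cdot,x)-d(\cdot,y)$ is $2$-Lipschitz and is nonpositive on $P$. Put $\gamma=\max\{g(z),0\}$.

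For $v\in P$ we have $\gamma\le2d(v,z)$, so $p\gamma\le2\,\mathbb E_v[d(v,z)\mathbf 1_{v\in P}]$. For $v\notin P$ we have $g(v)\le\gamma+2d(v,z)$. Therefore
$$
\begin{aligned}
F(x)-F(y)=\mathbb E_v\, g(v)&\le(1-p)\gamma+2\,\mathbb E_v[d(v,z)\mathbf 1_{v\notin P}]\\
&\le2\theta\,\mathbb E_v[d(v,z)\mathbf 1_{v\in P}]+2\,\mathbb E_v[d(v,z)\mathbf 1_{v\notin P}].
\end{aligned}
$$
This proves (b). If $z=y$, then $g(v)\le d(x,y)=\gamma$ for every $v$. The last term can then be omitted from both lines, which proves (a). ∎

## 3. Upper bounds on the line

We first compute a short chain of committees that must contain an optimal one. Consecutive committees in the chain differ by one swap. The rule gives each swap a price and moves along the chain until a fixed budget runs out.

### 3.1 The chain

Recovering candidate order from extreme voters is an idea from [10]. Step 3 below extends to committees the reduction to two candidates that [2] uses for $k=1$.

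**Lemma 4.** *From the profile one can compute in polynomial time an integer $0\le N\le h$ and committees $W_0,\dots,W_N$, where $W_j$ arises from $W_{j-1}$ by replacing a candidate $\ell_j$ with a candidate $r_j$, with the following properties. Let $p_j$ be the fraction of voters with $\ell_j\succ_v r_j$, and let $t_j=p_j/(1-p_j)$.*

1. *We have $0<t_1\le\dots\le t_N<\infty$, and at most $N/2$ of the $t_j$ are less than $1$.*
2. *For each $j$, the committee $W_j$ contains $r_1,\dots,r_j$.*
3. *In every consistent embedding, up to reflection, $\ell_1<\dots<\ell_N<r_1<\dots<r_N$.*
4. *In every consistent embedding, some $W_e$ is an optimal committee.*

*Proof.* Fix a consistent embedding. It is used only in the analysis. Call a set of $k$ consecutive candidates a *window*.

If $x<y<z$ are candidates, then $d(v,y)<\max\{d(v,x),d(v,z)\}$, so no voter ranks $y$ below both $x$ and $z$. This has two consequences:

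- The set $T_v$ of the top $k$ candidates of $v$ is a window.
- On each side of her favourite candidate $\operatorname{top}(v)$, voter $v$ ranks the candidates in order of distance from $\operatorname{top}(v)$.

*Step 1: recovering the windows.* For voters $u,u'$, define
$$H(u,u')=T_u\cup T_{u'}\cup\{c:\ c\succ_u\operatorname{top}(u')\text{ and }c\succ_{u'}\operatorname{top}(u)\}.$$
The third set consists exactly of the candidates strictly between the two favourites. So $H(u,u')$ is the smallest interval of candidates containing $T_u\cup T_{u'}$.

Choose $u,u'$ to maximize the size of $H=H(u,u')$. After reflecting the embedding if necessary, $T_u$ is the leftmost and $T_{u'}$ the rightmost of the windows $T_v$. Put $N=|H|-k$. Number all candidates consecutively from left to right, allowing nonpositive indices, so that $H=\{c_1,\dots,c_{N+k}\}$. Whenever the indices exist, set
$$W_j=\{c_{j+1},\dots,c_{j+k}\},\qquad \ell_j=c_j,\qquad r_j=c_{j+k}.$$

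Then $W_0=T_u$. The list $\ell_1,\dots,\ell_N$ is $H\setminus T_{u'}$, ordered from worst to best by $u'$. The list $r_1,\dots,r_N$ is $H\setminus T_u$, ordered from best to worst by $u$. Hence these lists, and $W_0,\dots,W_N$, can be computed from the profile.

*Step 2: monotonicity and optimality.* We claim that if $T_v=W_i$, then
$$\ell_j\succ_v r_j\iff i<j.\tag{2}$$
Suppose $i<j$. Then $r_j$ lies to the right of $T_v$. The candidate $\ell_j$ either belongs to $T_v$ or lies between $T_v$ and $r_j$. In both cases $\ell_j\succ_v r_j$. The case $i\ge j$ is symmetric.

Every $T_v$ is among $W_0,\dots,W_N$, and both $W_0$ and $W_N$ occur. So (2) gives $0<p_1\le\dots\le p_N<1$.

The function $F$ is convex on $\mathbb R$, so the sequence $F(c_i)$ is first nonincreasing and then nondecreasing. Thus some window is optimal. By (2), moving a window outside $W_0,\dots,W_N$ one step towards this range is a swap that every voter prefers, so it does not increase the cost. Hence one of $W_0,\dots,W_N$ is optimal.

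*Step 3: shortening the chain.* Suppose $N>k$. Then $r_1=c_{k+1}\le c_N=\ell_N$. Put $\delta=d(\ell_N,r_N)$, and consider $d(v,r_N)-d(v,\ell_N)$.

- A voter with $\ell_1\succ_v r_1$ lies to the left of $r_1$, hence to the left of $\ell_N$. For her the difference equals $\delta$.
- For a voter with $r_N\succ_v\ell_N$, it is at least $-\delta$.
- For every other voter, it is nonnegative.

Therefore
$$F(W_N)-F(W_{N-1})\ge(p_1+p_N-1)\,\delta .$$
By symmetry,
$$F(W_0)-F(W_1)\ge(1-p_1-p_N)\,d(\ell_1,r_1).$$
Delete $W_N$ if $p_1+p_N\ge1$, and delete $W_0$ otherwise. The chain still contains an optimal committee. Renumber and repeat until $N\le k$.

Since $N\le m-k$ throughout, we end with $N\le h$. Properties 2 and 3 follow from $N\le k$ and the formulas for $W_j,\ell_j,r_j$.

*Step 4: orientation.* Reversing the chain, and reflecting the embedding, replaces $(\ell_j,r_j,t_j)$ by $(r_{N+1-j},\ell_{N+1-j},1/t_{N+1-j})$. This preserves everything proved so far. In at least one of the two orientations, at most $N/2$ of the $t_j$ are less than $1$. Choose such an orientation. ∎

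### 3.2 The budget rule

Give swap $j$ the *price* $w_j=\max\{1,t_j\}$. For integers $0\le s\le N$, put
$$A(s)=w_1+\dots+w_s,\qquad\Phi(s)=F(W_s).$$
Extend $A$ and $\Phi$ to the real interval $[0,N]$ by linear interpolation. The prices are nondecreasing, so $A$ is convex, and $A(0)=0$.

For $b\in\{1,\dots,h\}$, let $\beta_b$ be the positive root of
$$hx^2+(k-h)bx=kb(h+1-b).\tag{3}$$
Define the budgets
$$\beta_{\rm det}=\max_b\beta_b,\qquad\beta_{\rm rand}=\frac{kh}{k-h+2\sqrt{kh}}.$$
The two values in Theorem 1 are $1+2\beta_{\rm det}/k$ and $1+2\beta_{\rm rand}/k$.

> **Deterministic rule.** Take the largest integer $s\in[0,N]$ with $A(s)\le\beta_{\rm det}$. Return $W_s$.
>
> **Randomized rule.** Take the largest real $s\in[0,N]$ with $A(s)\le\beta_{\rm rand}$. Return $W_{\lceil s\rceil}$ with probability $s-\lfloor s\rfloor$, and $W_{\lfloor s\rfloor}$ otherwise.

In both cases the expected cost is $\Phi(s)$.

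### 3.3 Analysis

If the rule goes past the optimum, its loss is bounded by the amount it spent. If it stops before the optimum, high prices force the optimum itself to be expensive.

**Lemma 5.** *Fix a consistent embedding, let $W_e$ be optimal, and let $s\in[0,N]$ be real.*

*(i) If $e\le s$, then*
$$\Phi(s)-\mathrm{OPT}\le\frac{2A(s)}k\,\mathrm{OPT}.$$

*(ii) Suppose $e>s$. Put $b=\lfloor s\rfloor+1$ and $\tau=A(b)/b$. If $t_b\ge1$, then*
$$\Phi(s)-\mathrm{OPT}\le\frac{2(h-s)}{k-h+h\tau}\,\mathrm{OPT}.$$

*Proof.* (i) A fraction $1-p_j$ of the voters prefer $r_j$ to $\ell_j$. By Lemma 3(b), $F(r_j)-F(\ell_j)\le2w_jF(z)$ for every candidate $z$. Averaging over $z\in W_e$ gives
$$F(r_j)-F(\ell_j)\le \frac{2\,\mathrm{OPT}}{k}\,w_j.$$
On $[j-1,j]$, the left side is the slope of $\Phi$, and $w_j$ is the slope of $A$. Integrating from $e$ to $s$ proves (i).

(ii) Note that $b\le e$. Choose $j\in\{b,\dots,e\}$ to maximize $\Delta=F(\ell_j)-F(r_j)$. Optimality of $W_e$ gives $\Delta\ge0$, and
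$$\Phi(s)-\mathrm{OPT}\le(e-s)\Delta.\tag{4}$$
Since $t_j\ge t_b\ge1$, Lemma 3(b) gives
$$F(z)\ge\Delta/2\qquad\text{for every candidate }z.\tag{5}$$

We now prove a stronger bound for $r_1,\dots,r_e$. Fix $1\le i\le e$ and put $i'=\min\{i,b\}$. Let $y$ be whichever of $r_i,r_j$ has the smaller cost. Since $i'\le i$ and $i'\le j$, property 3 gives
$$\ell_{i'}\le\ell_j<r_{i'}\le y.$$
A voter who prefers $\ell_{i'}$ to $r_{i'}$ lies weakly to the left of their midpoint. She therefore lies weakly to the left of the midpoint of $\ell_j$ and $y$. So at least a fraction $p_{i'}$ of the voters satisfy $d(v,\ell_j)\le d(v,y)$. By Lemma 3(a),
$$\Delta\le F(\ell_j)-F(y)\le\frac{2F(y)}{t_{i'}}\le\frac{2F(r_i)}{t_{i'}}.$$
Together with (5), this gives $F(r_i)\ge w_{\min\{i,b\}}\,\Delta/2$.

Apply this bound to the members $r_1,\dots,r_e$ of $W_e$, and apply (5) to its other $k-e$ members. Since $w_b\ge\tau$,
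$$\mathrm{OPT}\ge\frac\Delta2\bigl(A(b)+(e-b)w_b+k-e\bigr)\ge\frac\Delta2\bigl(k+e(\tau-1)\bigr).$$
By (4),
$$\Phi(s)-\mathrm{OPT}\le\frac{2(e-s)}{k+e(\tau-1)}\,\mathrm{OPT}.$$
The fraction increases with $e$: its derivative has the sign of $k+s(\tau-1)$, which is positive because $\tau\ge1$. Since $e\le h$, part (ii) follows. ∎

**Proof of the upper bounds in Theorem 1.** Let $\beta$ be the budget of either rule, and let $s$ be the point it chooses. We show that $\Phi(s)\le(1+2\beta/k)\,\mathrm{OPT}$.

First, $\beta\ge h/2$. For $\beta_{\rm rand}$, this follows from $2\sqrt{kh}\le k+h$. For $\beta_{\rm det}$, take $b=\lceil h/2\rceil$. At $x=b$, the left side of (3) is $kb^2\le kb(h+1-b)$, so $\beta_b\ge b\ge h/2$.

Let $\mu$ be the number of indices with $t_j<1$. By property 1, $A(\mu)=\mu\le N/2\le\beta$. Hence $s\ge\mu$.

If $e\le s$, Lemma 5(i) gives the claim. So suppose $e>s$. Then $b=\lfloor s\rfloor+1$ satisfies $\mu<b\le N$. Thus $t_b\ge1$ and Lemma 5(ii) applies. It remains to show
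$$\frac{h-s}{k-h+h\tau}\le\frac\beta k.\tag{6}$$

*Deterministic rule.* Here $b=s+1$, and $A(b)>\beta$ by maximality of $s$. So $\tau>\beta/b$, and
$$\frac{h-s}{k-h+h\tau}\le\frac{b(h+1-b)}{(k-h)b+h\beta}\le\frac\beta k.$$
The last step uses (3) and $\beta\ge\beta_b$.

*Randomized rule.* Since $s<N$, we have $A(s)=\beta$, and so $s>0$. Convexity of $A$ gives $\tau\ge A(s)/s=\beta/s$. Thus (6) follows from
$$\beta\bigl((k-h)s+h\beta\bigr)-ks(h-s)=\bigl(\sqrt k\,s-\sqrt h\,\beta\bigr)^2\ge0,$$
where the identity uses $kh-(k-h)\beta=2\sqrt{kh}\,\beta$.

Finally, the analysis used only $N\le h\le k$. So for any $m$ it can be run with $k$ in place of $h$. Then $\beta_b=\sqrt{b(k+1-b)}$. Its maximum is $(k+1)/2$ for odd $k$ and $\sqrt{k(k+2)}/2$ for even $k$. This gives (1). ∎

## 4. Matching lower bounds on the line

We extend the two-cluster construction of [3] by a middle block of candidates whose position the ballots do not reveal.

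Split the candidates into blocks $L,M,R,Z$ of sizes $h$, $k-h$, $h$ and $m-k-h$. The blocks $M$ and $Z$ may be empty. Fix a left-to-right order within each block. For a positive rational $t$, take two groups of voters $P,Q$ with $|P|/|Q|=t$ and rankings
$$P:\ M\succ L\succ R\succ Z,\qquad\qquad Q:\ R\succ M\succ L\succ Z.$$
Every voter ranks the members of $L$ and of $M$ from right to left, and those of $R$ and of $Z$ from left to right.

For $0<\eta<1/4$, consider the two embeddings below. Each block occupies distinct points of the indicated interval.

| | $L$ | $M$ | $P$ | $Q$ | $R$ | $Z$ |
|---|---|---|---|---|---|---|
| I | $(-1,-1+\eta)$ | $(-\eta,0)$ | $0$ | $1$ | $(1,1+\eta)$ | $(10,11)$ |
| II | $(-1-2\eta,-1-\eta)$ | $(-1-\eta,-1)$ | $-1$ | $0$ | $(1-\eta,1)$ | $(10,11)$ |

Both are consistent with the profile, and neither has ties. As $\eta\to0$, the scaled cost $(1+t)F(c)$ of a candidate tends to the following values.

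| | $c\in L$ | $c\in M$ | $c\in R$ |
|---|---|---|---|
| I | $t+2$ | $1$ | $t$ |
| II | $1$ | $1$ | $2t+1$ |

Members of $Z$ cost more than all other candidates.

Consider a committee with exactly $x$ members in $R$, and use these limiting costs.

- In embedding I it costs at least $xt+(k-h)+(h-x)(t+2)=k-h+ht+2(h-x)$. The committee $M\cup R$ costs $k-h+ht$.
- In embedding II it costs at least $k+2xt$. The committee $L\cup M$ costs $k$.

Both bounds are affine in $x$. So if a rule elects $x$ members of $R$ in expectation, its distortion is at least
$$1+2\max\left\{\frac{h-x}{k-h+ht},\ \frac{xt}k\right\}.\tag{7}$$

*Deterministic rules.* Fix $b\in\{1,\dots,h\}$. Either $x\le b-1$ or $x\ge b$, so (7) is at least
$$1+2\min\left\{\frac{h+1-b}{k-h+ht},\ \frac{bt}k\right\}.$$
Let $t\to\beta_b/b$. By (3), both entries tend to $\beta_b/k$. Maximizing over $b$ gives $D_{\rm det}(m,k)\ge1+2\beta_{\rm det}/k$.

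*Randomized rules.* The larger of $\frac{h-x}{k-h+ht}$ and $\frac{x}{k/t}$ is at least their mediant. So (7) is at least
$$1+\frac{2h}{k-h+ht+k/t}.$$
Letting $t\to\sqrt{k/h}$ gives $D_{\rm rand}(m,k)\ge1+2\beta_{\rm rand}/k$. This completes the proof of Theorem 1. ∎

## 5. General metrics: proof of Theorem 2

**Lower bound.** A $k$-committee rule of distortion $D$ yields a randomized single-winner rule as follows. Replace each candidate by $k$ copies, ranked consecutively in a fixed order. Run the committee rule, and return the original of a uniformly random member.

Any consistent metric extends to the new election by placing the copies at their original. The optimal committee then costs $k\min_cF(c)$. So the single-winner rule has distortion at most $D$, and $D\ge\rho^*$.

**Upper bound.** Fix a randomized single-winner rule of distortion $\rho\le3$. Necessarily $\rho\ge2$, for example by Theorem 1 with $k=1$. We construct a deterministic committee rule of distortion at most $\rho+168k^{-1/4}$. Taking the infimum over such single-winner rules then proves the theorem.

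Put
$$\varepsilon=k^{-1/4},\qquad\lambda=\rho(1+2\varepsilon)^2.$$
For a given consistent metric, put
$$F_*=\min_{c\in C}F(c),\qquad G=(4+2/\varepsilon)F_*.$$
The quantities $F_*$ and $G$ appear only in the analysis.

### Step 1: lotteries with no very costly outcome

We use the theorem of Chvátal and Lovász [9]: *every finite loopless digraph has an independent set $Q$ such that every vertex can be reached from $Q$ by a directed path of length at most two.* The idea of pruning candidates with such a set comes from [7]. Lemma 3(b) lets us measure the loss against the global minimum $F_*$, even after the best candidates have been removed.

**Lemma 6.** *For every nonempty $B\subseteq C$ there is a lottery $\pi_B$ on $B$, depending only on the profile, with the following property. In every consistent metric, writing $F_B=\min_{c\in B}F(c)$,*
$$\mathbb E_{c\sim\pi_B}F(c)\le\lambda F_B,\qquad\text{and}\qquad F(c)\le F_B+G\ \text{ for all }c\in\operatorname{supp}\pi_B.$$

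*Proof.* For $x,y\in B$, draw an arc $x\to y$ if at least a fraction $1/(1+\varepsilon)$ of the voters prefer $x$ to $y$. Take $Q$ as in the Chvátal–Lovász theorem. Let $\pi_B$ be the output of the single-winner rule on the profile restricted to $Q$.

By Lemma 3 and $\varepsilon\le 1$, an arc $x\to y$ implies both $F(x)\le(1+2\varepsilon)F(y)$ and $F(x)\le F(y)+2F_*$. A cheapest member of $B$ is reached in at most two steps from some $q\in Q$. Hence
$$F(q)\le(1+2\varepsilon)^2F_B\qquad\text{and}\qquad F(q)\le F_B+4F_*.$$
The expected cost of $\pi_B$ is at most $\rho F(q)\le\lambda F_B$.

For $c\in Q\setminus\{q\}$ there is no arc $q\to c$. So more than a fraction $\varepsilon/(1+\varepsilon)$ of the voters prefer $c$ to $q$. Lemma 3(b) gives $F(c)\le F(q)+2F_*/\varepsilon\le F_B+G$. ∎

### Step 2: a fractional committee

Start with mass $0$ on every candidate. At time $\sigma\in[0,k)$, let $B(\sigma)$ be the set of candidates of mass less than $1$, and add mass to each $c\in B(\sigma)$ at rate $\pi_{B(\sigma)}(c)$. The total mass at time $\sigma$ is $\sigma$. Thus $B(\sigma)$ is nonempty and changes at most $k$ times. The final masses satisfy $x_c\in[0,1]$ and $\sum_cx_c=k$.

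Put $f(\sigma)=F_{B(\sigma)}$. At time $\sigma$, at most $\lfloor\sigma\rfloor$ candidates have mass $1$. So $f(\sigma)$ is at most the $(\lfloor\sigma\rfloor+1)$-th smallest candidate cost. Integrating, and then using Lemma 6, gives
$$\int_0^kf(\sigma)\,d\sigma\le\mathrm{OPT},\qquad\sum_cx_cF(c)\le\lambda\,\mathrm{OPT}.\tag{8}$$

### Step 3: rounding

Let $I=\{c:x_c=1\}$ and $J=\{c:0<x_c<1\}$. If $J$ is empty, return $I$, and (8) finishes the proof. Otherwise, put $\kappa=\sum_{c\in J}x_c=k-|I|$, which is an integer at most $|J|$.

We round so as to nearly preserve the prefixes of an average voter's ranking, as in the sampling arguments of [8, 5, 14]. For $Y\subseteq J$, define
$$\delta_v(Y)=\max_T\Bigl|\,|Y\cap T|-\sum_{c\in T}x_c\Bigr|,$$
where $T$ ranges over the prefixes of $v$'s ranking of $J$. Choose $Y$ of size $\kappa$ to minimize $\mathbb E_v\,\delta_v(Y)$, and **return $S=I\cup Y$**. This set has $k$ distinct members and depends only on the profile.

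We claim that
$$\mathbb E_v\,\delta_v(Y)\le3\sqrt k.\tag{9}$$
Form a random set $Y_0$ by including each $c\in J$ independently with probability $x_c$. For each voter, the signed prefix errors form a martingale whose final variance is $\sum_{c\in J}x_c(1-x_c)\le k$. By Doob's $L^2$ maximal inequality, $\delta_v(Y_0)$ has expectation at most $2\sqrt k$.

Also, $\bigl||Y_0|-\kappa\bigr|$ has expectation at most $\sqrt k$. Add or delete this many elements of $J$ to reach size $\kappa$. Each change alters $\delta_v$ by at most $1$. Averaging over voters shows that some set of size $\kappa$ satisfies (9), and hence so does $Y$.

### Step 4: the cost of rounding

Fix a consistent metric, and let $\Gamma=\max_{c\in J}F(c)$. A candidate attaining $\Gamma$ received mass at some time $\sigma$, so $\Gamma\le f(\sigma)+G$ by Lemma 6. Since $J\subseteq B(\sigma)$ at all times,
$$F(c)\ge\Gamma-G\qquad\text{for every }c\in J.\tag{10}$$

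*Case 1: $\Gamma\le4G$.* Any $c,c'\in J$ satisfy $d(c,c')\le F(c)+F(c')\le8G$.

Fix a voter $v$, and list $J$ as $y_1\succ_v\dots\succ_v y_g$. Let $E_i=\sum_{j\le i}(\mathbf 1_{y_j\in Y}-x_{y_j})$. Then $|E_i|\le\delta_v(Y)$ and $E_g=0$. The distances $d(v,y_i)$ are nondecreasing in $i$, and they vary by at most $8G$. Summation by parts gives
$$\sum_{c\in J}(\mathbf 1_{c\in Y}-x_c)\,d(v,c)=\sum_{i<g}E_i\bigl(d(v,y_i)-d(v,y_{i+1})\bigr)\le8G\,\delta_v(Y).$$
Average over $v$, and use (8), (9) and $\mathrm{OPT}\ge kF_*$:
$$F(S)\le\lambda\,\mathrm{OPT}+24G\sqrt k\le\Bigl(\lambda+\frac{24(4+2/\varepsilon)}{\sqrt k}\Bigr)\mathrm{OPT}.$$

*Case 2: $\Gamma>4G$.* Define $\widetilde F(c)=\Gamma$ for $c\in J$, and $\widetilde F(c)=F(c)$ otherwise. Then
$$F(S)\le F(I)+\kappa\Gamma=\sum_cx_c\widetilde F(c)=\int_0^k\mathbb E_{c\sim\pi_{B(\sigma)}}\widetilde F(c)\,d\sigma.$$
We show that the integrand is at most $\lambda f(\sigma)$. If the support of $\pi_{B(\sigma)}$ misses $J$, this is Lemma 6.

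Otherwise the support contains some $c\in J$. By (10) and Lemma 6, $\Gamma-G\le F(c)\le f(\sigma)+G$. Hence $\Gamma\le f(\sigma)+2G$, and therefore $f(\sigma)>2G$. Every $c'$ in the support, whether or not it lies in $J$, then satisfies
$$\widetilde F(c')\le f(\sigma)+2G\le2f(\sigma)\le\lambda f(\sigma).$$
By (8), $F(S)\le\lambda\,\mathrm{OPT}$.

Combining the two cases, and using $\rho\le3$, $\varepsilon\le1$ and $1/\sqrt k=\varepsilon^2$, the distortion is at most
$$\rho(1+2\varepsilon)^2+24(4+2/\varepsilon)\varepsilon^2\le\rho+60\varepsilon+108\varepsilon^2\le\rho+168\,k^{-1/4}.$$
This proves Theorem 2. ∎

## References

[1] E. Anshelevich, O. Bhardwaj, E. Elkind, J. Postl, P. Skowron. Approximating optimal social choice under metric preferences. *Artificial Intelligence* 264, 2018.

[2] E. Anshelevich, J. Postl. Randomized social choice functions under metric preferences. *JAIR* 58:797–827, 2017.

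[3] N. Babashah, H. Karimi, M. Seddighin, G. Shahkarami. Distortion of multi-winner elections on the line metric: the Polar Comparison Rule. AAMAS 2025; arXiv:2411.13720.

[4] Z. Cai, F. Frank, J. Hastings, P. Ramakrishnan, K. Wang, Q. Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.

[5] Z. Cai, D. D. Gao, P. Ramakrishnan, K. Wang. Distortion of metric voting with bounded randomness. EC 2026; arXiv:2602.08871.

[6] M. Charikar, P. Ramakrishnan. Metric distortion bounds for randomized social choice. SODA 2022.

[7] M. Charikar, P. Ramakrishnan, Z. Tan, K. Wang. Metric distortion for tournament voting and beyond. EC 2025.

[8] M. Charikar, P. Ramakrishnan, K. Wang. Approximately dominating sets in elections. SODA 2026.

[9] V. Chvátal, L. Lovász. Every directed graph has a semi-kernel. *Hypergraph Seminar*, Lecture Notes in Mathematics 411, 1974.

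[10] E. Elkind, P. Faliszewski. Recognizing 1-Euclidean preferences: an alternative approach. SAGT 2014.

[11] M. Feldman, A. Fiat, I. Golomb. On voting and facility location. EC 2016.

[12] A. Goel, R. Hulett, A. K. Krishnaswamy. Relating metric distortion and fairness of social choice rules. NetEcon 2018.

[13] V. Gkatzelis, D. Halpern, N. Shah. Resolving the optimal metric distortion conjecture. FOCS 2020.

[14] J. Jia, B. Peng. Robust lottery compression for metric voting: a transfer principle for bounded randomness. arXiv:2608.26854, 2026.
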